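\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,dsfont,hyperref}

\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\1}{\mathds{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\title{Stable processes conditioned to avoid an arbitrary set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Markov process is conditioned to avoid a set by requiring it to do so up to a large time and sending that time to infinity. For stable processes this has been carried out for special sets, such as intervals, half-lines and complements of cones, starting from the tail asymptotics of the hitting time.

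Here we treat all closed sets. Let $X$ be an $\alpha$-stable process in $\mR^d$ with a continuous positive spherical density, symmetric if $\alpha=1$. We prove that $X$ can be conditioned to avoid every closed set if and only if $d+\alpha\le2$, or $X$ is symmetric and $d+\alpha\le3$. For all $d$ and $\alpha$, it can be conditioned to avoid every closed set whose hitting time has no exponential moment. The limit is a Doob $h$-transform, and we determine when its lifetime is infinite. For symmetric $X$ we also show that the analogue of Davies' conjecture on ratios of heat kernels holds in all open sets if and only if $d+\alpha\le3$.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $T$ be the first time at which a Markov process, with probabilities $\mP^x$ and filtration $(\cF_t)_{t\ge0}$, hits a given set. To condition the process never to hit the set, one asks for the limit
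\begin{equation}\label{cond}
\lim_{r\to\infty}\mP^x(\Lambda\,|\,t+r<T),\qquad \Lambda\in\cF_t .
\end{equation}
The model case is Brownian motion and the negative half-line. There the limit is the Doob transform by $h(x)=x$, which is the three-dimensional Bessel process. For general Markov chains, limits of this kind need not exist, see Kesten \cite{K95} and Kozma \cite{Koz}.

\smallskip

For stable processes the problem has been solved for one family of sets at a time. D\"oring, Kyprianou and Wei{\ss}mann \cite{DKW} treated intervals, by combining explicit harmonic functions with tail asymptotics that go back to the 1960s (see Port \cite{Port}). Half-lines are covered by Chaumont \cite{Cha}. Complements of cones were studied by Bogdan et al.\ \cite{BPW,BKLP}, Kyprianou et al.\ \cite{KRS} and, without symmetry, Le\.zaj \cite{Lez}. Complements of bounded or sufficiently thin open sets are covered by intrinsic ultracontractivity (Kulczycki \cite{Kul}, Kwa\'snicki \cite{Kwa}). For other L\'evy processes, and with random times in place of $t+r$, there are results for a point (Pant\'i \cite{Pan}), an interval (D\"oring et al.\ \cite{DWW}), and bounded sets and lattices (Iba \cite{Iba}). These arguments rest on compactness, scaling or explicit identities, none of which is available for a general set.

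\smallskip

The aim of this article is to decide whether \eqref{cond} exists when nothing is assumed about the set. The answer depends on the dimension, on the index and on symmetry.

\smallskip

Let $X$ be a strictly $\alpha$-stable process in $\mR^d$, where $d\ge1$ and $\alpha\in(0,2)$, with L\'evy density
\[
\nu(z)=\sigma(z/|z|)\,|z|^{-d-\alpha}.
\]
We assume throughout that $\sigma$ is continuous and strictly positive on the unit sphere, and that $X$ is symmetric if $\alpha=1$. Thus $X$ is symmetric exactly when $\sigma$ is even. For $d=1$ these are the two-sided stable processes of \cite{DKW}. A constant $\sigma$ gives the isotropic process.

Let $F\ne\mR^d$ be closed, let $D=\mR^d\setminus F$, and let $T=\inf\{t\ge0:X_t\in F\}$. Functions on $D$ are extended by zero. Write
\[
P_tf(x)=\mE^x[f(X_t);\,t<T],\qquad q_t(x)=\mP^x(t<T).
\]
By submultiplicativity the limit
\[
\lambda=\lambda(D):=-\lim_{t\to\infty}\frac1t\log\sup_{x\in D}q_t(x)\in[0,\infty)
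\]
exists. We shall see that it is also the decay rate of $q_t(x)$ for each $x\in D$. So $\lambda=0$ means that $T$ has no exponential moment. This is the case whenever $D$ contains arbitrarily large balls.

Put $\omega=\min(\nu,1)$ and $\|w\|=\int|w(y)|\,\omega(y)\,\dd y$. Let $\cH$ be the cone of Borel functions $h:D\to[0,\infty)$ with $\|h\|<\infty$ such that, for some constant $\kappa=\kappa(h)\ge0$,
\begin{equation}\label{harm}
h(x)=e^{\lambda t}P_th(x)+\kappa\int_0^te^{\lambda r}q_r(x)\,\dd r,\qquad x\in D,\ t\ge0 .
\end{equation}
For $\lambda=\kappa=0$ this is harmonicity in the sense of \cite{DKW}. A non-zero $h\in\cH$ is continuous and strictly positive on $D$, and it defines the Doob transform
\[
\mP^{h,x}(\Lambda):=\mE^x\Big[\1_\Lambda\1_{\{t<T\}}\,e^{\lambda t}\,\frac{h(X_t)}{h(x)}\Big],\qquad\Lambda\in\cF_t .
\]
This is a probability measure if $\kappa=0$. Otherwise it describes a process that is killed at rate $\kappa/h$, and the killing stands for a jump to infinity.

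Our positive results hold under the assumption
\begin{equation}\label{A}\tag{A}
\lambda=0,\qquad\text{or}\qquad d+\alpha\le2,\qquad\text{or}\qquad X\text{ is symmetric and }d+\alpha\le3 .
\end{equation}
The first one identifies the harmonic function.

\begin{theorem}\label{thm_harmonic}
For every closed $F\neq\mR^d$ the cone $\cH$ contains a non-zero function $h$. Under \eqref{A} it is unique up to a multiplicative constant, and $\kappa(h)=0$ if and only if
\begin{equation}\label{mean}
\mE^x\Big[\int_0^Te^{\lambda t}\,\dd t\Big]
\end{equation}
is infinite for one, equivalently all, $x\in D$. If \eqref{A} holds and \eqref{mean} is finite, then $h$ is a multiple of \eqref{mean}.
\end{theorem}

The second result gives the conditioning. It also gives the strong ratio limit property of the density $p^D_t$ of $P_t$. We write $\hat h$ for the function that Theorem \ref{thm_harmonic} assigns to $D$ and the dual process.

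\begin{theorem}\label{thm_cond}
Let $F\ne\mR^d$ be closed and assume \eqref{A}. For $x,y\in D$ and $t\ge0$,
\begin{equation}\label{ratio}
\lim_{r\to\infty}\frac{\mP^x(t+r<T)}{\mP^y(r<T)}=e^{-\lambda t}\,\frac{h(x)}{h(y)},
\end{equation}
and
\[
\lim_{r\to\infty}\mP^x(\Lambda\,|\,t+r<T)=\mP^{h,x}(\Lambda)
\]
for every $\Lambda\in\cF_t$ on which $X_t$ is bounded. If \eqref{mean} is infinite, the convergence holds in total variation on $\cF_t$. Moreover, for $x,y,x',y'\in D$,
\begin{equation}\label{davies}
\lim_{t\to\infty}\frac{p_t^D(x,y)}{p_t^D(x',y')}=\frac{h(x)\,\hat h(y)}{h(x')\,\hat h(y')} .
\end{equation}
\end{theorem}

The restriction on $\Lambda$ is needed when \eqref{mean} is finite, because mass then escapes to infinity. The third result shows that the conditions on $d$ and $\alpha$ cannot be relaxed.

\begin{theorem}\label{thm_sharp}
Suppose that $X$ is not symmetric and $d+\alpha>2$, or that $X$ is symmetric and $d+\alpha>3$. Then there is a union $D$ of disjoint open balls such that, for every $x\in D$, the limit \eqref{cond} fails to exist for some event $\Lambda=\{X_1\in A\}$ with $A$ bounded. In the symmetric case there is also a union of disjoint open balls for which the ratios in \eqref{davies} do not all converge.
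\end{theorem}

Say that $X$ \emph{can be conditioned to avoid} $F$ if \eqref{cond} exists for all $x\notin F$, all $t\geq0$ and all $\Lambda\in\cF_t$ on which $X_t$ is bounded. Theorems \ref{thm_cond} and \ref{thm_sharp} give the following classification.

\begin{corollary}
The process $X$ can be conditioned to avoid every closed set $F\neq\mR^d$ if and only if $d+\alpha\le2$, or $X$ is symmetric and $d+\alpha\le3$. For symmetric $X$, the ratios in \eqref{davies} converge for every open set $D$ if and only if $d+\alpha\le3$.
\end{corollary}

On the line, therefore, the processes that can be conditioned to avoid every closed set are the symmetric ones and those with $\alpha<1$. In the plane they are the symmetric ones with $\alpha\le1$, and in higher dimensions there are none.

Convergence of ratios of heat kernels was conjectured by Davies \cite{Dav} for second order operators. Pinchover \cite{Pin} relates it to uniqueness of positive solutions, and Kozma \cite{Koz} disproves it for graphs. When $\lambda=0$, the uniqueness in Theorem \ref{thm_harmonic} is essentially the known uniqueness of the Martin kernel at infinity, due to Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} in the isotropic case (see also \cite{KSV}). Their proof uses a boundary Harnack inequality that is uniform in the scale. A positive $\lambda$ destroys the scale invariance, and we replace that inequality by Proposition \ref{flux} below.

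\section{Preliminaries}

We put $s=d+\alpha$, so that $\omega(y)\asymp(1+|y|)^{-s}$. Constants in $\lesssim$ and $\asymp$ may depend on $X$ and on objects that have been fixed. The bracket $\langle\cdot,\cdot\rangle$ denotes the integral of a product, or of a function against a measure. A hat refers to the dual process.

\smallskip

\textbf{Killed stable processes:} The transition density of $X$ satisfies
\begin{equation}\label{hk}
p_t(z)\asymp t\,(t^{1/\alpha}+|z|)^{-s},
\end{equation}
see Watanabe \cite{Wat}. Elementary estimates give, for $t$ in a bounded set,
\begin{equation}\label{om}
\omega(y-x)\lesssim(1+|x|)^s\,\omega(y),\qquad\omega*\omega\lesssim\omega,\qquad\omega*p_t\lesssim\omega .
\end{equation}
As $\sigma$ is continuous, $\nu(y-x)/\nu(y)\to1$ when $|y|\to\infty$.

For an open set $U$ let $\tau_U$ be the exit time, and define $P^U_t$, $q^U_t$ and $\lambda(U)$ as for $D$. The density of $P_t^U$ is given by Hunt's formula
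\[
p^U_t(x,y)=p_t(y-x)-\mE^x[p_{t-\tau_U}(y-X_{\tau_U});\,\tau_U<t].
\]
It is standard that it is continuous and strictly positive on $(0,\infty)\times U\times U$, whether or not $U$ is connected, and that $\hat p^U_t(x,y)=p^U_t(y,x)$; see for instance \cite{Von,Lez}. The subtracted term is $o(t)$ as $t\to0$, so
\begin{equation}\label{small}
\liminf_{t\to0}\,t^{-1}p^U_t(x,y)\gtrsim\nu(y-x),\qquad x\ne y\text{ in }U .
\end{equation}
If $X$ is symmetric, $P^U_t$ has norm at most $e^{-\lambda(U)t}$ on $L^2$, by interpolation and self-adjointness.

Write $G^U=\int_0^\infty e^{\lambda t}P^U_t\,\dd t$, and let $G^U(x,z)$ be its density, which may be infinite. The compensation formula for the jumps of $X$ gives the Ikeda--Watanabe formula \cite{IW}: for $w\ge0$,
\begin{equation}\label{iw}
\mE^x\big[e^{\lambda\tau_U}w(X_{\tau_U});\,\tau_U<\infty,\,X_{\tau_U-}\in U\big]=\int_UG^U(x,z)\int_{U^c}\nu(y-z)w(y)\,\dd y\,\dd z .
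\end{equation}

\smallskip

\textbf{Techniques for existence:} We do not look for the asymptotics of $q_t$. We follow instead the scheme of Kesten \cite{K95} and Pinchover \cite{Pin}, in which one shows that $q_{t+r}/q_t$ converges and then that the harmonic function is unique. The first step uses an approximate convexity of $\log q_t$. The argument is modelled on Kesten's pattern argument \cite{K63}; see also Kingman and Orey \cite{KO}.

\smallskip

\textbf{Techniques for uniqueness:} Two different elements of $\cH$ yield two disjoint open sets, each carrying a flux to infinity, with a finite total flow of jumps out of each set. Under \eqref{A} we show that a flux to infinity forces so many long jumps that this is impossible. The proof uses a cut-off function adapted to the harmonic function. In the symmetric case it also uses a logarithmic test function, as in Moser's classical estimates.

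\smallskip

\textbf{Techniques for the counterexamples:} If $D$ is a row of balls, the surviving process behaves like a walk on $\mathbb N$ with jump weights $|j|^{-s}$. Such a walk can have a finite non-zero drift if $s>2$, and it has finite variance if $s>3$. In these cases it can travel to infinity by short steps. This way of surviving competes with one long jump to a distant trap, and we arrange for the two to dominate in turn.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm_harmonic}}
Assumption \eqref{A} is not used in the first two parts of the proof.

\subsubsection{Shifts in time}

\begin{lemma}\label{lower}
For $\delta>0$ there is $c(\delta)>0$ such that $p^D_t(x,y)\ge c(\delta)\,\omega(y-x)$ whenever $4\le t\le5$, $q_3(x)>\delta$ and $\hat q_3(y)>\delta$.
\end{lemma}

\begin{proof}
Mark each jump $z$ independently with probability $\omega(z)/\nu(z)$, and let $N$ count the marked jumps up to time $t$. The measure $\mE^x[N;\,t<T,\,X_t\in\dd y]$ has density
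\[
\int_0^t\!\!\iint p^D_r(x,u)\,\omega(v-u)\,p^D_{t-r}(v,y)\,\dd u\,\dd v\,\dd r .
\]
Restrict the integral to $2\le r\le3$, $|u-x|\le R$ and $|v-y|\le R$. For large $R=R(\delta)$, each of the two killed densities keeps mass at least $\delta/2$. So the display is at least $c'(\delta)\,\omega(y-x)$. On the other hand, $\mE^x[N^2;\,X_t\in\dd y]$ has density
\[
(t\,\omega*p_t+t^2\,\omega*\omega*p_t)(y-x)\lesssim\omega(y-x).
\]
The Cauchy--Schwarz inequality gives the claim for almost every $y$ in the open set $\{\hat q_3>\delta\}$, and continuity gives it for every such $y$.
\end{proof}

Call a pair $(x,y)$ \emph{good} if $q_3(x)>\delta$, $\hat q_3(y)>\delta$ and $|x-y|\le\delta^{-1/(2d)}$, and \emph{bad} otherwise. Since $p^D_t(x,y)\lesssim\hat q_3(y)$ for $t\ge4$, we have, for all $x$ and $4\le t\le 5$,
\begin{equation}\label{bad}
\int p^D_t(x,y)\1_{\{(x,y)\text{ bad}\}}\,\dd y\le\delta+C\delta^{1/2}+C\delta^{\alpha/(2d)}=:\zeta(\delta).
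\end{equation}
Note that $\zeta(\delta)\to0$ as $\delta\to0$. A time interval is called good or bad according to the positions of $X$ at its endpoints.

\begin{proposition}\label{time}
Let $m$ be a non-zero finite measure on $D$, and let $f\ge0$ be bounded with $\int_Df>0$. Then $u(t)=\langle m,P_tf\rangle$ satisfies $\log u(t)=-\lambda t+o(t)$ and $u(t+r)/u(t)\to e^{-\lambda r}$ as $t\to\infty$, for every $r\ge0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the exponential rate.} Let $M_t=\sup q_t$. Then $e^{-\lambda t}\le M_t=e^{-\lambda t+o(t)}$ and $u(t)\lesssim M_t$, so only a lower bound is needed. We obtain it by closing a nearly optimal path into a loop.

Fix $\eps\in(0,1/4)$, and choose $\delta$ with $\zeta(\delta)^\eps<e^{-4\lambda-1}$. For large $n$ choose $x$ with $q_{4n}(x)\ge e^{-4\lambda n}/2$, and cut $[0,4n]$ into $n$ blocks of length $4$. By \eqref{bad}, the $\mP^x$-probability of surviving with the first $\lceil\eps n\rceil$ blocks all bad is at most $e^{-4\lambda n-n}$. The same holds for the last $\lceil\eps n\rceil$ blocks. The probability of surviving with an increment larger than $e^{\eps n}$ over some block is at most
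\[
C\sum_{i=1}^nM_{4(i-1)}\,e^{-\alpha\eps n}\,M_{4(n-i)}\le e^{-4\lambda n-\alpha\eps n+o(n)} .
\]
Let $V$ and $\hat V$ be the parts of $\{q_3>\delta\}$ and $\{\hat q_3>\delta\}$ within distance $ne^{\eps n}$ of $x$. By these estimates there are $1\le i\le\lceil\eps n\rceil$ and $n-\lceil\eps n\rceil<j\le n$ with
\[
\mP^x\big(4n<T,\ X_{4i}\in\hat V,\ X_{4(j-1)}\in V\big)\ge e^{-4\lambda n}/(4n^2).
\]
Put $\ell=4(j-i)$. As $p_{4i}$ is bounded, $\langle\1_{\hat V},P_{\ell-4}\1_V\rangle\gtrsim e^{-4\lambda n}n^{-2}$. In particular $V$ has positive measure, and Lemma \ref{lower} gives
\[
P_\ell\1_V\ge\xi\,\1_V,\qquad\text{where}\quad\xi=c\,e^{-4\lambda n-s\eps n}\,n^{-2-s}
\]
and $c>0$ does not depend on $n$. By Lemma \ref{lower} again, $P_4f$ is bounded below on $V$. Also $\langle m,P_r\1_V\rangle$ is bounded below for $1\le r\le\ell+1$. Hence $\liminf t^{-1}\log u(t)\ge\ell^{-1}\log\xi$. Letting $n\to\infty$ and then $\eps\to0$ gives the lower bound $-\lambda$.

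\emph{Step 2: approximate convexity.} Fix $0<r\le1/2$. We claim that for large $t$
\begin{equation}\label{convex}
u(t+r)\,u(t-r)\ge(1-C/t)\,u(t)^2 .
\end{equation}
Let $n=\lfloor t/(4+r/2)\rfloor$, $k=\lfloor n/2\rfloor$ and $\ell=(t-kr)/n$, so that $\ell$ and $\ell+r$ lie in $[4,5]$. Choose $\delta$ with $2\zeta(\delta)^{1/4}<e^{-5\lambda-6}$. By Lemma \ref{lower} there is $c>0$ such that the kernel $A(x,\dd y)=c\1_{\{(x,y)\text{ good}\}}\dd y$ lies below both $P_\ell$ and $P_{\ell+r}$. Expand the $n$th power of
\[
P_\ell+zP_{\ell+r}=(1+z)A+(P_\ell-A)+z(P_{\ell+r}-A)
\]
and compare the coefficients of $z^j$. This gives
\[
b_j:=\binom nj\,u(n\ell+jr)=\sum_{i,l}w(i,l)\binom i{j-l},
\]
where $w(i,l)\ge0$ collects the products with $i$ factors $A$ and $l$ factors $P_{\ell+r}-A$.

For $j=k$ the expansion has the following meaning. There are $\binom nk$ ways to cut $[0,t]$ into $k$ long blocks of length $\ell+r$ and $n-k$ short blocks of length $\ell$. For each of them the surviving paths have total weight $u(t)$. Given the positions at all endpoints, declare the blocks \emph{flexible} independently, with probability equal to the density of $A$ divided by the killed transition density. Then $w(i,l)\binom i{k-l}$ is the total weight of having $k-l$ flexible long blocks and $i-(k-l)$ flexible short blocks.

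For each way of cutting, the paths with at least $n/4$ bad blocks have weight at most $C2^n\zeta(\delta)^{n/4}$, which is below $u(t)/n$ by Step 1. The other paths have at least $n/4-1$ good blocks of each length, and each of these is flexible with probability bounded below. By Chebyshev's inequality there is therefore $\eps>0$ such that the terms with $\min(k-l,\,i-k+l)<\eps n$ contribute $O(b_k/n)$ to $b_k$. The remaining terms satisfy
\[
\binom i{k-l+1}\binom i{k-l-1}\ge\Big(1-\frac2{\eps n}\Big)\binom i{k-l}^2 .
\]
The Cauchy--Schwarz inequality now gives $b_{k+1}b_{k-1}\ge(1-C/n)b_k^2$. Since $\binom n{k+1}\binom n{k-1}\le\binom nk^2$, this implies \eqref{convex}.

\emph{Step 3: conclusion.} Let $\vartheta(t)=\log u(t+r)-\log u(t)$. By \eqref{convex}, $\vartheta(t)\ge\vartheta(t-r)-C/t$. For small $\eps>0$ and $N=\lfloor\eps t\rfloor$ it follows that
\[
\frac{\log u(t)-\log u(t-Nr)}N-C\eps\le\vartheta(t)\le\frac{\log u(t+Nr)-\log u(t)}N+C\eps .
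\]
Both fractions tend to $-\lambda r$ by Step 1, so $\vartheta(t)\to-\lambda r$. Larger values of $r$ follow by multiplication.
\end{proof}

\subsubsection{Existence}
By \eqref{hk} and \eqref{om}, every $h\in\cH$ is bounded on bounded sets and, by dominated convergence, continuous on $D$. If $h\ne0$, it is strictly positive on $D$ because $p^D_t$ is.

\begin{proposition}\label{limit}
Let $f\ge0$ be bounded with $\int_Df>0$, and put $v_t=P_tf/\|P_tf\|$. Then $v_t(y)\lesssim(1+|y|)^s$ for all large $t$. Every sequence of times tending to infinity has a subsequence along which $v_t$ converges pointwise to some $h\in\cH$ with $\|h\|+\kappa(h)=1$.
\end{proposition}

\begin{proof}
Proposition \ref{time} applies both to $P_tf(y)$ and to $\|P_tf\|$. For $b\ge0$ put $v_{t,b}=P_{t+b}f/\|P_tf\|$. Writing $P_{t+b}=P_{1+b}P_{t-1}$ and using \eqref{om}, we get
\[
v_{t,b}(y)\lesssim(1+|y|)^s,\qquad\|v_{t,b}\|\lesssim1,
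\]
for large $t$ and bounded $b$. Along a subsequence, $v_t$ converges weakly-$*$ in $L^\infty$ of every ball to some $h\geq 0$ with $\|h\|\le1$. Put $\kappa=1-\|h\|$. By Proposition \ref{time}, $v_{t,b}\to e^{-\lambda b}h$ in the same sense, and $\|v_{t,b}\|\to e^{-\lambda b}$.

For $R\ge1$ let $J_Rw(z)=\int_{|y-z|>R}\nu(y-z)w(y)\,\dd y$. Since $\nu(y-z)/\omega(y)\to1$ as $|y|\to\infty$,
\[
J_Rv_{t,b}(z)\to e^{-\lambda b}\big(J_Rh(z)+\kappa\big),\qquad\text{and}\qquad J_Rv_{t,b}(z)\lesssim(1+|z|)^s .
\]
Let $P^{(R)}$ be the semigroup obtained by killing also at the first jump of size larger than $R$. Decomposing at that jump gives
\[
v_{t,r}=P^{(R)}_rv_t+\int_0^rP^{(R)}_bJ_Rv_{t,r-b}\,\dd b .
\]
The measures $P^{(R)}_b(x,\cdot)$, $0<b\le r$, are absolutely continuous, and their moments of each order are bounded. So the right-hand side converges at every $x\in D$. By Proposition \ref{time} the same is true of $v_t(x)$, and we take this pointwise limit as our version of $h$. Then
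\[
h=e^{\lambda r}P^{(R)}_rh+\int_0^re^{\lambda b}P_b^{(R)}(J_Rh+\kappa)\,\dd b .
\]
Now let $R\to\infty$. The kernels $P^{(R)}_b$ increase to $P_b$, the functions $J_Rh$ decrease to $0$, and $P_bJ_1h(x)\lesssim(1+|x|)^s\|h\|$ by \eqref{om}. This gives \eqref{harm}.
\end{proof}

The existence statement in Theorem \ref{thm_harmonic} follows. We record two further consequences. First, limit points of $v_t$ that are proportional are equal, because of their normalisation. Second, since all limit points are positive,
\begin{equation}\label{comp}
P_tf(x)\asymp\|P_tf\|\qquad\text{as }t\to\infty,\text{ for each }x\in D .
\end{equation}

\subsubsection{The flux inequality}
For an integer $k\ge1$ let $R=2^k$ and $A_k=\{R/2\le|x|\le4R\}$. For functions $g,\varphi\ge0$ define
\[
\Gamma_k(g)=\int_{|x|\le2R}g,\qquad\gamma_k(g)=\int_{A_k}g,\qquad\Theta_k(\varphi)=\int\frac{\varphi(y)}{(R+|y|)^s}\,\dd y .
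\]
If $\|\varphi\|<\infty$, then $\Theta_k(\varphi)\to0$. The next proposition is the only step that depends on the conditions in \eqref{A}.

\begin{proposition}\label{flux}
Assume \eqref{A}. Let $U$ be open and $x_0\in U$. Suppose that $\varphi:U\to(0,\infty)$ satisfies $\|\varphi\|<\infty$ and $\varphi=e^{\lambda t}P_t^U\varphi$ for all $t$. Suppose also that $g=G^U(x_0,\cdot)$ satisfies $\|g\|<\infty$. Then there is $c>0$ such that, for all large $n$, at least three quarters of the integers $k\in(n,2n]$ satisfy
\begin{equation}\label{fluxineq}
\big(\Gamma_k(g)+k\,\gamma_k(g)\big)\,\Theta_k(\varphi)\ge c .
\end{equation}
\end{proposition}

\begin{proof}
We drop $g$ and $\varphi$ from the notation and treat the three cases of \eqref{A} in turn.

\smallskip

\underline{$\lambda=0$.} This is the argument of \cite{BKK}. Using $\varphi=P^U_t\varphi$ with $t=R^\alpha$, we get $\varphi\lesssim R^\alpha\Theta_k$ on $\{|y|\le2R\}$. Let $R>2|x_0|$, and let $\tau$ be the exit time from $U\cap B(0,R)$. Then $\mE^{x_0}[\tau]\le\Gamma_k$. Take a smooth $\chi:\mR^d\to[0,1]$ that vanishes on $B(0,1/2)$ and equals $1$ outside $B(0,1)$. Dynkin's formula for $\chi(\cdot/R)$ gives $\mP^{x_0}(|X_\tau|\ge R)\lesssim R^{-\alpha}\Gamma_k$. By optional stopping, and by \eqref{iw} for the exits beyond radius $2R$,
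\[
\varphi(x_0)=\mE^{x_0}[\varphi(X_\tau)]\lesssim R^\alpha\Theta_k\,\mP^{x_0}(|X_\tau|\ge R)+\Gamma_k\Theta_k\lesssim\Gamma_k\Theta_k .
\]

\smallskip

The other two cases start in the same way. Put
\[
K(x,y)=e^\lambda p^U_1(x,y),\quad f=\int_1^2e^{\lambda t}p^U_t(x_0,\cdot)\,\dd t,\quad\tilde g=\int_1^\infty e^{\lambda t}p^U_t(x_0,\cdot)\,\dd t\le g .
\]
Then $K(x,y)\lesssim(1+|x-y|)^{-s}$, $f\lesssim\omega$ and $\langle f,\varphi\rangle=\varphi(x_0)$. We also have $K\varphi=\varphi$ and $\tilde g=f+\tilde gK$, so $\varphi$ and $\tilde g$ are bounded on bounded sets. Let $\eta:\mR^d\to[0,1]$ equal $1$ for $|x|\le R$ and $0$ for $|x|\ge2R$. The last two equations give
\[
\langle f,\eta\varphi\rangle=\iint\tilde g(x)K(x,y)\varphi(y)\big(\eta(x)-\eta(y)\big)\,\dd x\,\dd y .
\]
If $\eta(x)>\eta(y)$ and $(x,y)\notin A_k^2$, then $|x|\le2R$ and $|x-y|\gtrsim R+|y|$. Hence, for large $k$,
\begin{equation}\label{split}
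\tfrac12\varphi(x_0)\le C\,\Gamma_k\Theta_k+Z_k,\qquad Z_k:=\iint_{A_k^2}\tilde g(x)K(x,y)\varphi(y)\big(\eta(x)-\eta(y)\big).
\end{equation}

We choose $\eta$ so that it varies only at radii where $\varphi$ has little mass. Let $\mu$ be the image of $\varphi(y)\1_{A_k}(y)\,\dd y$ under $y\mapsto|y|$. Its total mass $M$ satisfies $M\lesssim R^s\Theta_k$. By the Hardy--Littlewood maximal inequality, the set
\[
E=\big\{a\in[R,2R]:\ \mu([a-r,a+r])\le12Mr/R\text{ for all }r>0\big\}
\]
has length $|E|\ge R/2$. Define $\eta(x)=|E\cap[|x|,\infty)|/|E|$. We claim that if $\theta\in\{1,2\}$ and $s\le\theta+1$, then
\begin{equation}\label{cutoff}
\int_{A_k}K(x,y)\varphi(y)\,|\eta(x)-\eta(y)|^\theta\,\dd y\lesssim k\,\Theta_k,\qquad x\in A_k .
\end{equation}
To see this, let $I$ be the interval between $|x|$ and $|y|$, and put $b(a)=1+\big||x|-a\big|$. Then
\[
|\eta(x)-\eta(y)|^\theta\lesssim R^{-\theta}\int_{E\cap I}b(a)^{\theta-1}\,\dd a .
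\]
For $a\in I$ we have $1+|x-y|\ge b(a)+\big|a-|y|\big|$. For $a\in E$ we have
\[
\int\big(b(a)+|a-r|\big)^{-s}\mu(\dd r)\lesssim\frac MR\,b(a)^{1-s}.
\]
So the left-hand side of \eqref{cutoff} is at most a constant times
\[
\frac M{R^{\theta+1}}\int_R^{2R}b(a)^{\theta-s}\,\dd a\lesssim\frac M{R^s}\int_R^{2R}\frac{\dd a}{b(a)}\lesssim k\,\Theta_k ,
\]
where we used $b(a)\lesssim R$ and $s\le\theta+1$.

\smallskip

\underline{$d+\alpha\le2$.} By \eqref{cutoff} with $\theta=1$ we have $Z_k\lesssim k\gamma_k\Theta_k$. Thus \eqref{split} gives \eqref{fluxineq} for all large $k$.

\smallskip

\underline{$X$ symmetric and $d+\alpha\le3$.} Let $\rho=\tilde g/\varphi$ on $U$, and consider the symmetric measure $\pi(\dd x,\dd y)=\varphi(x)K(x,y)\varphi(y)\,\dd x\,\dd y$. By symmetry,
\[
Z_k=\frac12\iint_{A_k^2}\big(\rho(x)-\rho(y)\big)\big(\eta(x)-\eta(y)\big)\,\dd\pi .
\]
Put $\eps=2^{-3sn}$ and
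\[
\Delta_k=\iint_{A_k^2}\frac{(\rho(x)-\rho(y))^2}{\rho(x)+\rho(y)+\eps}\,\dd\pi .
\]
The Cauchy--Schwarz inequality and \eqref{cutoff} with $\theta=2$ give, uniformly for $n<k\le2n$,
\begin{equation}\label{cs}
Z_k^2\lesssim\Delta_k\,(\gamma_k+\eps M)\,k\,\Theta_k=\Delta_k\big(k\gamma_k\Theta_k+o(1)\big).
\end{equation}

To bound $\Delta_k$ we test the equation for $\tilde g$ against $\varphi\,\Phi(\rho)$, where $\Phi(r)=\log(1+r/\eps)$. Let $V=B(0,N)$ and $g_N=\sum_{j\ge0}(\1_VK)^j(\1_Vf)$. This function is bounded, vanishes outside $V$, and satisfies $g_N-Kg_N=f$ on $V$. It increases to $\tilde g$ as $N\to\infty$. With $\rho_N=g_N/\varphi$, the identity $K\varphi=\varphi$ and symmetry give
\[
\frac12\iint\big(\rho_N(x)-\rho_N(y)\big)\big(\Phi(\rho_N(x))-\Phi(\rho_N(y))\big)\,\dd\pi=\langle f,\varphi\,\Phi(\rho_N)\rangle .
\]
All terms are integrable because $\varphi\,\Phi(\rho_N)\le g_N/\eps$. Since $\Phi(r)\le\log(1/\eps)+r$, the right-hand side is at most
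\[
\varphi(x_0)\log(1/\eps)+\langle f,g\rangle\lesssim n .
\]
On the left we use $|\Phi(r)-\Phi(r')|\ge|r-r'|/(r+r'+\eps)$ and Fatou's lemma. The annuli $A_k$ have bounded overlap, so $\sum_k\Delta_k\lesssim n$. Hence $\Delta_k\le C$ for three quarters of the $k\in(n,2n]$, with $C$ independent of $n$. For these $k$, \eqref{split} and \eqref{cs} imply \eqref{fluxineq}.
\end{proof}

\subsubsection{Uniqueness}
Assume \eqref{A}, and suppose that $h_1,h_2\in\cH$ are not proportional. Write $\kappa_j=\kappa(h_j)$. After rescaling one function and relabelling, we may assume that $w=h_1-h_2$ takes both signs and that $\kappa_1\le\kappa_2$. Put $h=h_1+h_2$ and $\kappa=\kappa_1+\kappa_2$. The sets
\[
D_1=\{w>0\},\qquad D_2=\{w<0\}
\]
are disjoint, non-empty and open. Let $\tau_i$ be the exit time from $D_i$.

By \eqref{harm}, the process $e^{\lambda t}h_j(X_t)\1_{\{t<T\}}+\kappa_j\int_0^{t\wedge T}e^{\lambda r}\,\dd r$ is a right-continuous martingale. Optional stopping gives, for $x\in D_i$,
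\begin{equation}\label{stop}
h_j(x)=e^{\lambda t}P^{D_i}_th_j(x)+\mE^x\big[e^{\lambda\tau_i}h_j(X_{\tau_i});\tau_i\le t\big]+\kappa_j\int_0^te^{\lambda r}q^{D_i}_r(x)\,\dd r .
\end{equation}
Consequently $e^{\lambda t}P_t^{D_i}h$ decreases to a function $\varphi_i\le h$, and $\varphi_i=e^{\lambda t}P^{D_i}_t\varphi_i$ for all $t$. Subtracting the two equations \eqref{stop} for $i=1$ shows that $w\le e^{\lambda t}P^{D_1}_tw\le e^{\lambda t}P^{D_1}_th$ on $D_1$. So $\varphi_1\ge w>0$ on $D_1$. If $\kappa=0$, then in the same way $\varphi_2>0$ on $D_2$.

Fix $x_i\in D_i$ and let $g_i=G^{D_i}(x_i,\cdot)$. By \eqref{stop} and \eqref{iw},
\begin{equation}\label{cross}
\int g_i(x)\Big(\kappa+\int_{D_i^c}\nu(y-x)h(y)\,\dd y\Big)\dd x\le h(x_i)<\infty .
\end{equation}
Each $D_i^c$ contains a ball on which $h$ is positive, so $\|g_i\|<\infty$. Thus Proposition \ref{flux} applies to $D_1$, and also to $D_2$ if $\kappa=0$.

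Suppose first that $\kappa>0$. Then $g_1$ is integrable by \eqref{cross}. As $\Theta_k(\varphi_1)\to0$,
\[
\sum_{n<k\le2n}\big(\Gamma_k(g_1)+k\gamma_k(g_1)\big)\,\Theta_k(\varphi_1)=o(n).
\]
This contradicts Proposition \ref{flux}.

Suppose next that $\kappa=0$, and put $\Theta^i_k=\Theta_k(h\1_{D_i^c})$. For $|x|\le4R$ we have $(R+|y|)^{-s}\lesssim\nu(y-x)$. So \eqref{cross} shows that $\sum_k\gamma_k(g_i)\Theta^i_k<\infty$ and, by dominated convergence, that $\Gamma_k(g_i)\Theta^i_k\to0$. Therefore
\begin{equation}\label{on}
\sum_{i=1,2}\ \sum_{n<k\le2n}\big(\Gamma_k(g_i)+k\gamma_k(g_i)\big)\,\Theta^i_k=o(n).
\end{equation}
Since $D_1$ and $D_2$ are disjoint, for every $k$ there is an $i$ with $2\Theta^i_k\ge\Theta_k(h)\ge\Theta_k(\varphi_i)$. For at least half of the $k\in(n,2n]$, the inequality \eqref{fluxineq} holds for both $D_1$ and $D_2$. So the sum in \eqref{on} is at least $cn/4$, again a contradiction. This proves uniqueness.

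It remains to consider \eqref{mean}, which equals $G^D1(x)$. If $\kappa(h)>0$, then $G^D1\le h/\kappa(h)$ by \eqref{harm}. Conversely, suppose that $G^D1$ is finite at one point. By \eqref{comp} it is finite everywhere and $\|G^D1\|<\infty$. The Markov property shows that $G^D1\in\cH$ with $\kappa=1$, so $h$ is a multiple of it. \qed

\subsection{Proof of Theorem \ref{thm_cond}}
Normalise $h$ by $\|h\|+\kappa(h)=1$. By Proposition \ref{limit} and uniqueness,
\begin{equation}\label{conv}
P_rf/\|P_rf\|\longrightarrow h\qquad\text{as }r\to\infty,
\end{equation}
for every bounded $f\ge0$ with $\int_Df>0$. The convergence is pointwise, and bounded on bounded sets. Taking $f=1$ and using Proposition \ref{time} gives \eqref{ratio}.

By the Markov property,
\begin{equation}\label{markov}
\mP^x(\Lambda\,|\,t+r<T)=\mE^x\Big[\1_\Lambda\1_{\{t<T\}}\frac{q_r(X_t)}{q_{t+r}(x)}\Big].
\end{equation}
The ratio on the right tends to $e^{\lambda t}h(X_t)/h(x)$. If $X_t$ is bounded on $\Lambda$, we can pass to the limit by bounded convergence. If $\kappa(h)=0$, the limiting density has mean one, and Scheff\'e's lemma gives convergence in total variation. This last step is the classical one, used in \cite{BD,DKW}.

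Finally, take $f=p^D_1(\cdot,y)$ in \eqref{conv} to get $p^D_t(x,y)/p^D_t(x',y)\to h(x)/h(x')$. By Proposition \ref{time}, $\lambda$ is the decay rate of $p^D_t(x,y)$, so it is the same for the dual process. The dual process therefore satisfies \eqref{A}, and $p^D_t(x',y)/p^D_t(x',y')\to\hat h(y)/\hat h(y')$. Multiplying the two limits gives \eqref{davies}. \qed

\subsection{Proof of Theorem \ref{thm_sharp}}
Let $\theta=2$ if $X$ is symmetric and $\theta=1$ otherwise. The hypothesis says that $s>\theta+1$, so we can fix $a$ with
\[
\theta<a<s-1 .
\]
Fix a unit vector $\mathbf e$, with $\sigma(\mathbf e)>\sigma(-\mathbf e)$ if $\theta=1$. In this subsection the operators $G^U$ are formed with $\lambda:=\lambda(B(0,1))>0$.

For $r<1$, scaling gives
\[
G^{B(0,r)}v(x)=r^\alpha\int_0^\infty e^{\lambda r^\alpha t}P_t^{B(0,1)}[v(r\,\cdot)](x/r)\,\dd t .
\]
So $G^{B(0,r)}1$ is bounded. Let $v$ be positive and continuous on the closed unit ball. By the same formula, the measure $G^{B(0,r)}v(x)\,\dd x$ is weakly continuous in $r$ and in $v$ (for the uniform norm). Its mass increases strictly from $0$ to $\infty$ as $r$ increases from $0$ to $1$. The divergence holds because $\int q_t^{B(0,1)}\gtrsim\sup q^{B(0,1)}_{t+1}\gtrsim e^{-\lambda t}$. We use this freedom in the radius to tune all the balls below.

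\subsubsection{The channel}

\begin{lemma}\label{channel}
There are $L\ge10$ and $r_k\in(0,1)$ such that the balls $B_k=B(kL\mathbf e,r_k)$, $k\ge1$, and their union $D_0$ have the following properties.
\begin{enumerate}[(i)]
\item $\|G^{D_0}1\|<\infty$.
\item $\lambda(D_0)\le\lambda$.
\item If $U\supseteq D_0$ is open and $w=G^Uv$ with $v\ge0$, then $\int_{B_k}w\le Ck^a\|w\|$, where $C$ does not depend on $U$, $v$ or $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the radii.} Fix $\eps\in(0,1/2)$, so small that $(1-\eps)\sigma(\mathbf e)>(1+\eps)\sigma(-\mathbf e)$ if $\theta=1$. Let $\bar B_k$ be the closed unit ball about $kL\mathbf e$. Choose $L$ so large that $\nu(y-x)/\nu((j-k)L\mathbf e)\in[1-\eps,1+\eps]$ for all $x\in\bar B_k$, $y\in\bar B_j$ and $j\ne k$.

Given probability measures $m_j$ on $\bar B_j$, $j\geq1$, put
\[
v_k(x)=\sum_{j\ne k}j^a\int\nu(y-x)\,m_j(\dd y),\qquad x\in\bar B_k .
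\]
Since $a<s-1$, the series converges uniformly and $v_k\asymp k^a$. Let $B_k$ be the unique ball about $kL\mathbf e$ with $\int G^{B_k}v_k=k^a$, and let $m'_k(\dd x)=k^{-a}G^{B_k}v_k(x)\,\dd x$. The map $(m_j)\mapsto(m_j')$ is continuous for the product of the weak topologies. By the Schauder--Tychonoff theorem it has a fixed point, and we use the balls of that fixed point.

Define $H=G^{B_k}v_k$ on $B_k$, and $H=0$ outside $D_0$. Then $H(x)\,\dd x=k^am_k(\dd x)$ on $B_k$. Let $S$ be the exit time from the ball that contains the starting point. By \eqref{iw},
\[
H(x)=\mE^x[e^{\lambda S}H(X_S)],\qquad x\in D_0 .
\]
The Markov property extends this identity to the times $t\wedge S_n$, where $S_n$ are the successive exit times, stopped at $\tau_{D_0}$. Only finitely many jumps between balls occur before time $t$. Hence Fatou's lemma gives
\begin{equation}\label{exc}
e^{\lambda t}P^{D_0}_tH\le H .
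\end{equation}

\emph{Step 2: a Markov chain.} Let $Y$ be the Markov chain on $D_0$ with kernel
\[
\Pi(x,\dd y)=\mE^x[e^{\lambda S};X_S\in\dd y]\,H(y)/H(x).
\]
On $B_k$ we have $G^{B_k}1\asymp k^{-a}H$. So by \eqref{iw}, for $x\in B_k$, $y\in B_j$ and $j\ne k$, and up to a factor in $[1-\eps,1+\eps]$,
\begin{equation}\label{kernel}
\Pi(x,\dd y)=c(x)\,\sigma\big(\sgn(j-k)\mathbf e\big)\,|j-k|^{-s}\,(j/k)^a\,m_j(\dd y),
\end{equation}
where $c(x)\asymp1$. In particular, whenever $Y$ steps into $B_j$, its position has a conditional law comparable to $m_j$.

For $1\le l<j\le\infty$ let $U_j=\bigcup_{i<j}B_i$. Let $N_j(x,l)$ be the expected number of visits of $Y$ to $B_l$ before it leaves $U_j$, starting from $x$. Summing over the sojourns of $X$ in $B_l$ gives
\begin{equation}\label{visits}
G^{U_j}\1_{B_l}(x)\asymp H(x)\,l^{-a}\,N_j(x,l).
\end{equation}
We claim that, uniformly in $x$,
\begin{equation}\label{N}
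N_j(x,l)\lesssim\min(l,\,j-l)^{\theta-1}.
\end{equation}

Suppose that $\theta=1$. Run $Y$ in continuous time with rates $\Pi(x,\dd y)/c(x)$. Its ball index increases by $i$ at rate at least $(1-\eps)\sigma(\mathbf e)i^{-s}$, and decreases by $i$ at rate at most $(1+\eps)\sigma(-\mathbf e)i^{-s}$. Its increments therefore dominate those of the compound Poisson process with these rates. That process has finite positive mean, because $s>2$. With positive probability it stays positive from its first jump onwards. So each visit to $B_l$ is the last one with probability bounded below, and \eqref{N} follows.

Suppose that $\theta=2$. We use the ground state representation, as in \cite{FLS}. By \eqref{exc} and symmetry, every $\psi\in L^2(D_0)$ satisfies
\begin{multline}\label{gs}
\langle\psi,\psi-e^{\lambda t}P^{D_0}_t\psi\rangle\\
\ge\frac12\iint e^{\lambda t}p^{D_0}_t(x,y)H(x)H(y)\Big(\frac{\psi(x)}{H(x)}-\frac{\psi(y)}{H(y)}\Big)^2\dd x\,\dd y .
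\end{multline}
In particular $e^{\lambda t}P_t^{D_0}$ is a contraction on $L^2$. Let $j<\infty$ and $\lambda'<\lambda$, and take
\[
\psi=\int_0^\infty e^{\lambda'r}P^{U_j}_r\1_{B_l}\,\dd r\in L^2,\qquad u_k=k^{-a}\int_{B_k}\psi=\int\frac\psi H\,\dd m_k .
\]
Since $e^{\lambda t}P_t^{D_0}\psi\ge e^{\lambda't}P_t^{U_j}\psi$, the left-hand side of \eqref{gs} is at most $t\langle\psi,\1_{B_l}\rangle+o(t)$ as $t\to0$. On the right we keep only neighbouring balls. By \eqref{small}, Fatou's lemma, Jensen's inequality and $u_j=0$,
\[
l^au_l\gtrsim\sum_{k=l}^{j-1}k^{2a}(u_k-u_{k+1})^2\ge u_l^2\Big/\sum_{k=l}^{j-1}k^{-2a}.
\]
Hence $\langle\psi,\1_{B_l}\rangle=l^au_l\lesssim\min(l,j-l)$. Letting $\lambda'\uparrow\lambda$ and using \eqref{visits}, we obtain the bound \eqref{N} for $\int N_j(y,l)\,m_l(\dd y)$. By \eqref{kernel}, $N_j(x,l)$ is at most one plus a constant times this integral. The case $j=\infty$ follows by monotone convergence.

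\emph{Step 3: hitting probabilities.} Start $Y$ in $U_j$, with $j<\infty$. By \eqref{N} it leaves $U_j$ almost surely. We use \eqref{kernel}, \eqref{N} and the bound $(i/l)^a\lesssim1+(i-l)^al^{-a}$. They show that the probability of leaving $U_j$ into a ball of index larger than $j+M$ is at most a constant times
\begin{multline*}
\sum_{l<j}N_j(x,l)\sum_{i>j+M}(i-l)^{-s}(i/l)^a\\
\lesssim\sum_{n\ge1}n^{\theta-1}(n+M)^{1-s}+M^{1+a-s}\sum_{l\ge1}l^{\theta-1-a}.
\end{multline*}
As $\theta<a<s-1$, this tends to $0$ when $M\to\infty$, uniformly in $x$ and $j$. Fix $M$ so that the probability is at most $1/2$. From a ball of index in $(j,j+M]$, the chain steps into $B_j$ with probability bounded below. So there is $c>0$ such that
\begin{equation}\label{hit}
Y\text{ visits }B_j\text{ with probability at least }c,\text{ from every point of }U_j,\text{ for every }j.
\end{equation}

\emph{Step 4: the three properties.} By \eqref{visits} and \eqref{N}, $G^{D_0}1\lesssim H\sum_ll^{\theta-1-a}\lesssim H$. Moreover $\|H\|\lesssim\sum_kk^{a-s}<\infty$. This proves (i).

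By \eqref{visits} and \eqref{hit}, $\int_{B_k}G^{D_0}1\gtrsim k^a\sum_{l>k}l^{-a}\gtrsim k$. So $G^{D_0}1$ is unbounded, which would be impossible if $\lambda(D_0)>\lambda$. This proves (ii).

For $w$ as in (iii), the strong Markov property shows that $\Pi(w/H)\le w/H$ on $D_0$. Stop $Y$ on entering $B_k$, where $k\ge2$. Then \eqref{kernel} and \eqref{hit} give
\[
\frac{w(x)}{H(x)}\gtrsim\int\frac wH\,\dd m_k=k^{-a}\int_{B_k}w,\qquad x\in B_1 .
\]
Integrating against $m_1$ proves (iii).
\end{proof}

\subsubsection{The traps}
We add balls $E_m$, $m\geq1$, with centres $-L_m\mathbf e$ and radii less than $1$. The radii are determined by
\[
\int G^{E_m}1=\eps_mL_m^s,\qquad\text{so that}\qquad\|G^{E_m}1\|\asymp\eps_m .
\]
The parameters will be chosen inductively, subject to $L_m\ge4L_{m-1}$ and $0<\eps_m\le\eps_{m-1}/2$. Here $L_0=10$ and $\eps_0$ is a small constant. Put $D_n=D_0\cup E_1\cup\dots\cup E_n$ and $D=\bigcup_nD_n$. The constants in the estimates below do not depend on the choice of the $L_m$ and $\eps_m$.

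Call $D_0,E_1,E_2,\dots$ the \emph{pieces} of $D$. If $x$ and $y$ lie in different pieces, then
\begin{equation}\label{sep}
\nu(y-x)\lesssim\min\big(\omega(x),\omega(y)\big).
\end{equation}
Let $J$ be the kernel $\nu(y-x)\,\dd y$ restricted to such pairs, and let $G^\flat$ be the direct sum of the operators $G$ of the pieces. Decomposing at the jumps between pieces gives $G^D=\sum_{i\ge0}(G^\flat J)^iG^\flat$. By \eqref{sep} and Lemma \ref{channel}(i), for $w\ge0$,
\[
\|\1_{D_0}G^\flat Jw\|\lesssim\|\1_{D\setminus D_0}w\|,\qquad\|\1_{E_m}G^\flat Jw\|\lesssim\eps_m\|w\| .
\]
So $\|(G^\flat J)^2w\|\le\|w\|/2$ if $\eps_0$ is small, and then $\|G^Dv\|\lesssim\|G^\flat v\|$ for all $v\ge0$. In particular,
\begin{equation}\label{pert}
\|G^D1\|\lesssim1,\qquad\|G^D\1_{E_m}\|\lesssim\eps_m .
\end{equation}
The same bounds hold for each $D_n$.

We treat the two assertions of the theorem together:
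\begin{itemize}
\item[(I)] for the first, let $f=1$ and $\beta_m=1$;
\item[(II)] for the second, where $X$ is symmetric, let $f=\1_{B_1}$ and $\beta_m=L_m^{-s}$.
\end{itemize}
In case (II), symmetry gives $\int G^Df=\int_{B_1}G^D1\lesssim1$. Hence in both cases $f+JG^Df\lesssim\beta_m$ on $E_m$, by \eqref{sep}. Decomposing at the last jump out of $D\setminus D_{n-1}$ gives
\[
G^Df-G^{D_{n-1}}f=G^D\big[\1_{D\setminus D_{n-1}}\big(f+JG^{D_{n-1}}f\big)\big].
\]
Define
\[
I^U_t=\int_t^\infty e^{\lambda r}P^U_rf\,\dd r=G^U\big(e^{\lambda t}P^U_tf\big).
\]
Since $0\le I^D_t-I^{D_{n-1}}_t\le G^Df-G^{D_{n-1}}f$, we obtain from \eqref{pert} that
\begin{equation}\label{incr}
\|I^D_t-I^{D_{n-1}}_t\|\lesssim\sum_{m\ge n}\eps_m\beta_m\lesssim\eps_n\beta_n,\qquad t\ge0 .
\end{equation}

Suppose now that $U=D_{n-1}$ has been chosen. We choose, in this order, a time $t_n'$, the number $\eps_n$, and then a time $t_n$ together with $L_n$.

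\smallskip

\emph{A time at which the channel dominates.} Let $m<n$. On $E_m$ we have
\[
I^U_t=G^{E_m}\big(e^{\lambda t}P^U_tf+JI^U_t\big).
\]
By Lemma \ref{channel}(ii), $\lambda(U)\le\lambda$. So Proposition \ref{time} and Fatou's lemma give $e^{\lambda t}\|P^U_tf\|=o(\|I^U_t\|)$ as $t\to\infty$. By the bound in Proposition \ref{limit}, also $\sup_{E_m}e^{\lambda t}P_t^Uf=o(\|I_t^U\|)$. Thus there is $t'_n\ge n$ with
\[
\|\1_{E_m}I^U_{t_n'}\|\lesssim\eps_m\|I^U_{t'_n}\|\qquad\text{for all }m<n .
\]
By Lemma \ref{channel}(iii) we also have $\|\1_{B_k}I^U_{t'_n}\|\lesssim k^{a-s}\|I^U_{t'_n}\|$ for all $k$. Both $\eps_m$ and $k^{a-s}$ are summable. Choose $\eps_n\le\|I^U_{t'_n}\|/n$. Together with \eqref{incr}, these bounds show that
\begin{equation}\label{tight}
\text{the probability measures }\ \frac{I^D_{t_n'}(y)\,\omega(y)\,\dd y}{\|I^D_{t_n'}\|},\ n\ge1,\ \text{ are tight.}
\end{equation}

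\smallskip

\emph{A time at which the new trap matters.} We choose $t_n\ge n$ and $L_n$ such that
\begin{equation}\label{choice}
\|I^U_{t_n}\|\le\eps_n\beta_n,\qquad\int_0^{t_n}e^{\lambda r}\langle1,q^{E_n}_r\rangle\,\dd r\le\tfrac12\eps_nL_n^s .
\end{equation}
In case (I), take first $t_n$ and then $L_n$ large. In case (II), $G^Uf$ is integrable, and hence bounded, because $G^Uf\le e^\lambda+e^\lambda P^U_1G^Uf$. Therefore
\[
\int_0^\infty\|I^U_t\|\,\dd t=\|G^UG^Uf\|<\infty,
\]
and $t\|I^U_t\|\to0$ by monotonicity. The $L^2$ bound from Section 2 gives $e^{\lambda r}\langle1,q_r^{E_n}\rangle\le|B(0,1)|$. So \eqref{choice} holds with $t_n=\eps_nL_n^s/(2|B(0,1)|)$ once $L_n$ is large.

By \eqref{incr} and \eqref{choice}, $\|I^D_{t_n}\|\lesssim\eps_n\beta_n$. On the other hand,
\[
I^D_{t_n}\gtrsim\beta_n\int_{t_n}^\infty e^{\lambda r}q^{E_n}_r\,\dd r\qquad\text{on }E_n .
\]
In case (I) this is immediate. In case (II), keep only the paths that stay in $E_n$ until a time $r>t_n$ and then jump to $B_1$. By \eqref{choice} it follows that $\|\1_{E_n}I^D_{t_n}\|\gtrsim\eps_n\beta_n$. So there is $c>0$ with
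\begin{equation}\label{escape}
\|\1_{E_n}I^D_{t_n}\|\ge c\,\|I^D_{t_n}\|,\qquad n\ge1 .
\end{equation}

\subsubsection{Conclusion}
Suppose that the functions $P_rf/\|P_rf\|$ for the set $D$ had only one limit point $h$. By Proposition \ref{limit} they would converge to $h$ in $L^1$ of every ball. So would $I^D_t/\|I^D_t\|$, which is an average of these functions over $r\ge t$. Then \eqref{tight} would give $\|h\|=1$, while \eqref{escape} would give $\|h\|\le1-c$. Hence there are two distinct limit points, and they are not proportional.

In case (I), fix $x\in D$ and a bounded Borel set $A$. Along a sequence of times that leads to a limit point $h$, formula \eqref{markov} gives
\[
\mP^x(X_1\in A\,|\,1+r<T)\longrightarrow\frac{e^{\lambda(D)}}{h(x)}\int_Ap^D_1(x,y)h(y)\,\dd y .
\]
As $p^D_1>0$, these limits determine $h$ up to a constant. So for some $A$ the limit \eqref{cond} does not exist.

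In case (II), suppose that all the ratios in \eqref{davies} converge, and fix $x,x_0\in D$. Apply Proposition \ref{limit} and \eqref{comp} to $p^D_1(\cdot,x)$ and $p^D_1(\cdot,x_0)$, and use symmetry. This shows that $p^D_t(x,y)/p^D_t(x_0,x_0)$ is bounded for $y\in B_1$ and large $t$, and that its limit is positive. Integrating over $y\in B_1$, we find that $P_tf(x)/p^D_t(x_0,x_0)$ has a positive finite limit for every $x\in D$. All limit points of $P_tf/\|P_tf\|$ are then proportional, which is a contradiction. \qed

\end{document}
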